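# Dirac neutrinos, stable dark matter and a stable proton from one Standard Model symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the discrete remnants of anomaly-free Standard Model symmetries that keep neutrinos Dirac and stabilize the dark matter in the neutrino mass loop, without a new unit of charge. They are exactly the remnants whose order $n$ on leptons is even and at least four. Three right-handed neutrinos suffice for all of them if the symmetry depends on lepton flavour, and for none if it is $B-L$. For each remnant we construct a renormalizable model with one symmetry-breaking singlet and three massive neutrinos at one loop. If $3\nmid n$, the same remnant can make the proton exactly stable. We illustrate this with a $\mathcal Z_{12}$ model.

---

Neutrinos have mass, most of the matter in the Universe is dark, and neither neutrinoless double beta decay nor proton decay has been seen. If neutrinos are Dirac particles, a theory beyond the Standard Model (SM) has to explain why their masses are small and why these decays, and that of dark matter, do not occur. Each of these features is usually given its own symmetry.

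Bonilla, Centelles Chuliá, Cepedello, Peinado and Srivastava [1] showed that $U(1)_{B-L}$ can do several of these jobs at once (see also [2]). The anomaly-free charges $\nu_R\sim(-4,-4,5)$ [3] forbid the neutrino Yukawa couplings, and a scotogenic loop [4] generates two masses. A residual $\mathcal Z_6$ then protects both the Dirac nature of neutrinos and the dark matter. Later work explored other remnants and topologies [5] and gave mass to the third neutrino [6].

The $\mathcal Z_6$ model has two limitations. First, its dark fields have half-integer $B-L$. They are stabilized by $e^{6\pi i(B-L)}$, which is the identity on all SM fields, so the choice of charges amounts to adding a dark $\mathcal Z_2$. Second, no subgroup of $B-L$ forbids $p\to e^+\pi^0$.

Each limitation has been addressed separately. Ref. [7] obtained the lepton quarticity $\mathcal Z_4$ of [8] from $B-L$ with integer charges, using eighteen chiral singlets besides the three $\nu_R$. Other sets of extra chiral fermions appear in [9]. Davighi, Greljo and Thomsen [10] showed that a lepton-flavoured $U(1)$ can leave a remnant that makes the proton exactly stable, and we use their mechanism. In their models and later ones [11], the neutrinos have tree-level Yukawa couplings and Majorana masses.

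Here we ask when the remnant of a single anomaly-free SM symmetry $U(1)_X$ can meet all of the following conditions:

I. Every Majorana mass term for the light neutrinos is forbidden.

II. All couplings $\bar L_i\tilde H\nu_{R_j}$ are forbidden by $U(1)_X$, and finite loops generate the observed masses and mixing.

III. The lightest particle in the loop is neutral, and its quantum numbers forbid every decay into visible particles, whatever their masses.

IV. There is no new unit of charge. The $X$ charge of dark matter is an integer combination of the charges of visible colour singlets and of the scalars with a vacuum expectation value (vev).

V. The proton is exactly stable.

Conditions I–III are those of [1], while IV and V are additional. "Visible" refers to the SM fields and three $\nu_R$, which are the Dirac partners of the active neutrinos. All other fermions are vector-like or neutral, all charges are rational, and only $H$ and SM singlets have vevs.

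As shown below, the action of the remnant on visible particles is described by its order $n$ on leptons and an integer $\sigma$ modulo 3. We prove three statements.

- **(a)** Conditions I–IV can be met if and only if $n$ is even and $n\ge4$, with any $\sigma$. For each such $(n,\sigma)$ there is a renormalizable model with one symmetry-breaking singlet that produces an arbitrary $3\times3$ Dirac mass matrix at one loop.
- **(b)** Condition V can be met as well if and only if $\sigma\neq0$ and $3\nmid n$. All five conditions are therefore compatible exactly for $n=4,8,10,14,16,\dots$
- **(c)** If $X=B-L$ on the SM fields, then $n$ is odd. Conditions I–IV are then incompatible, and lepton quarticity is impossible.

*The remnant.* The continuous symmetries of the SM Lagrangian that commute with the gauge group are generated by $Y$, $B$ and the lepton flavours $L_i$. After subtracting a multiple of $Y$ to make $H$ neutral, we have $X=X_BB+\sum_i\ell_iL_i$ on SM fields. Let $r_j$ be the charges of the $\nu_{R_j}$. The anomalies that do not vanish identically cancel if and only if

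$$
3X_B+\sum_i\ell_i=0,\qquad \sum_i\ell_i=\sum_jr_j,\qquad \sum_i\ell_i^3=\sum_jr_j^3 .\tag{1}
$$

The solutions of such equations have been studied in general [12, 13]. Our concern is which remnants they allow.

Let the charges of the scalars with vevs generate $q\mathbb Z$. The remnant is then the cyclic group generated by $e^{2\pi iX/q}$. Dirac masses connect only fields with equal charges modulo $q$. The lepton mixing matrix has no zero entry, so the three $\ell_i$ agree modulo $q$. At least two neutrinos are massive, so two of the $r_j$ share this residue. The second equation in (1) forces the third to share it too.

All leptons therefore acquire a common phase, of some order $n$. Choose a generator $g$ of the remnant for which this phase is $e^{-2\pi i/n}$. By the first equation in (1), three baryons together with three leptons are invariant. Hence a baryon acquires the phase $e^{2\pi i(1/n+\sigma/3)}$ for some integer $\sigma$. A process among visible particles is allowed by the remnant and Lorentz invariance precisely when

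$$
\frac{\Delta B-\Delta L}{n}+\frac{\sigma\,\Delta B}{3}\in\mathbb Z,\qquad \Delta B+\Delta L\in2\mathbb Z .\tag{2}
$$

This rule determines which remnants can satisfy I, III and V.

- **Dirac neutrinos.** The process $(\Delta B,\Delta L)=(0,2)$ is forbidden if and only if $n\ge3$.

- **Dark matter.** By IV, the dark matter has the same residual charge as some state of neutrons, neutrinos and their antiparticles. If $n$ is odd, adding $n$ neutrinos reverses the statistics of this state and preserves its residual charge. Some visible state then matches the dark matter in both respects, so III fails.

  If $n$ is even, $g^{3n/2}$ equals $-1$ on both baryons and leptons. The exact symmetry
$$
P=(-1)^F g^{3n/2}\tag{3}
$$
  is then $+1$ on every visible colour singlet, and the lightest $P$-odd particle is stable. This is stabilization by matter parity [14], the second of the two scenarios described in [1].

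- **The proton.** Take $n$ even. If $\sigma=0$, Eq. (2) allows $\Delta B=\Delta L=1$. If $3\mid n$, it allows $\Delta B=1$ with the odd value $\Delta L=1+\sigma n/3$. In the remaining case, multiplying the first condition in (2) by $n$ gives $3\mid\sigma n\,\Delta B$, and hence $\Delta B=0 \bmod 3$.

This proves necessity in (a) and (b). These three arguments use only Eq. (2), so adding chiral SM singlets could not enlarge the list of remnants.

*The case of $B-L$.* Set $\ell_i=-1$. Each $r_j+1$ is a multiple of $q$, is nonzero by II, and the three sum to zero. We can therefore write

$$
r_j=-1+\tau p_j,\qquad p_1+p_2+p_3=0,
$$

where the $p_j$ are nonzero, pairwise coprime integers and $\tau/q$ is a nonzero integer. Define $Q=p_1^2+p_1p_2+p_2^2$. Since $\sum p_j^2=2Q$ and $\sum p_j^3=3p_1p_2p_3$, the cubic equation in (1) becomes

$$
\tau=\frac{2Q}{p_1p_2p_3}.\tag{4}
$$

Exactly one $p_j$ is even, so $Q$ is odd and $Q/q=(\tau/q)(p_1p_2p_3/2)$ is an integer. Thus $e^{2\pi iQX/q}$ is trivial on leptons, and $n$ divides the odd number $Q$. This proves (c).

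The possible orders can be listed. Since $Q$ is coprime to $p_1p_2p_3$, the choice $q=\tau$ gives $n=Q$. The values of $Q$ at coprime arguments are the positive integers with no factor 9 and no prime factor congruent to 2 modulo 3 [15]. This set contains all divisors of its members, so $B-L$ gives exactly $n=3,7,13,19,21,31,\dots$ for Dirac neutrinos. The model of [1] has $p=(1,1,-2)$ and $n=3$.

*Charges for every remnant.* Now allow the $\ell_i$ to differ. Set $q=n$ and

$$
\ell_i=-1-na_i,\qquad r_j=-1-nb_j,\qquad X_B=1+\frac{ns}{3},\tag{5}
$$

with integers satisfying $\sum a_i=\sum b_j=s$. The two linear equations in (1) then hold, and $\sigma=s \bmod 3$. The tree-level Yukawa couplings are forbidden if $a_i\ne b_j$ for all $i,j$. Using $\sum x_i^3=(\sum x_i)^3-3\prod_{i<j}(x_i+x_j)$, the cubic equation becomes

$$
\prod_{i<j}(\ell_i+\ell_j)=\prod_{i<j}(r_i+r_j).\tag{6}
$$

For every $n\ge3$, one solution is $a=(0,0,n-3)$ and $b=(n-2,n-2,1-n)$, that is,

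$$
\begin{aligned}
\ell&=\big(-1,\;-1,\;-n^2+3n-1\big),\\
r&=\big(-(n-1)^2,\;-(n-1)^2,\;n^2-n-1\big).
\end{aligned}\tag{7}
$$

Both sides of (6) equal $-2(n-1)^2(n-2)^2$, and no $a_i$ equals a $b_j$. For $n=3$ these are the charges $(-1,-1,-1)$ and $(-4,-4,5)$ used in [1]. Since $\sigma=n \bmod 3$, this one family covers every $n$ listed in (b).

To reach arbitrary $\sigma$, choose $h\in\{4,5,6\}$ and set $s=h+3-6hn$, with

$$
\begin{aligned}
a&=(s+2h,\;\;s-12,\;\;s+12hn-4h+6),\\
b&=(s+12hn+2h-12,\;\;s-4h,\;\;s+6).
\end{aligned}\tag{8}
$$

Both triples sum to $s$. Writing $w=1+6n$ and $z=1+2hn$, the pair sums of the $-\ell_i$ and of the $-r_j$ are, respectively,

$$
\big(3-z,\;2w,\;z(3-w)\big)\qquad\text{and}\qquad\big(w(3-z),\;2z,\;3-w\big).
$$

Their products agree, so (6) holds. For positive $h$ and $n\geq3$, an equality $a_i=b_j$ requires $h=3$, which we have excluded. Finally, $\sigma=h \bmod 3$ takes all three values.

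*A model for every remnant.* Take any of these solutions with even $n\ge4$. Add the following fields, labelling the dark scalars by their $X$ charge:

- one singlet scalar $\chi$ with $X=n$;
- three Majorana singlets $N_k$ with $X=0$;
- one doublet $\eta_x$, with $Y=1/2$, for each distinct value $x=-\ell_i$;
- one singlet $\xi_x$ for each $x\equiv1 \pmod n$ from the smallest to the largest of the numbers $-\ell_i,-r_j$, inclusive.

Majorana fermions were used in Dirac mass loops in [7, 16], and an intermediate dark singlet was used in [6]. The new fields contribute no anomaly and satisfy IV. Under $P$, the fields $N_k,\eta_x,\xi_x$ are odd and $\chi$ is even. All of them are invariant under $g^n$, so light dark states cannot open a proton decay channel in case (b).

The Yukawa and mass terms are

$$
-\mathcal L_\nu=\Big(y_{ik}\,\bar L_i\,\tilde\eta_{-\ell_i}N_k+y'_{kj}\,\bar N_k\nu_{R_j}\,\xi_{-r_j}+\text{h.c.}\Big)+\tfrac12M_k\bar N_kN_k .\tag{9}
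$$

With $\rho=\sum\eta_x^\dagger\eta_x+\sum|\xi_x|^2$, consider the potential

$$
\begin{aligned}
V={}&\lambda_H(|H|^2-v^2)^2+\lambda_\chi(|\chi|^2-u^2)^2+\big[m_0^2+\lambda_p(|H|^2+|\chi|^2)\big]\rho+\lambda\rho^2\\
&-\mu\Big(\sum_x\xi^*_{x+n}\xi_x\,\chi+\sum_x\xi_x^*H^\dagger\eta_x+\text{h.c.}\Big),
\end{aligned}\tag{10}
$$

with all parameters positive and $\lambda_pm_0^2>2\mu^2$. The second line is at most $2\mu(|H|+|\chi|)\rho$ in modulus. Moreover,

$$
m_0^2+\lambda_p(|H|^2+|\chi|^2)-2\mu(|H|+|\chi|)\;\ge\;m_0^2-\frac{2\mu^2}{\lambda_p}\;>\;0 .\tag{11}
$$

The global minimum of $V$ is therefore at $|H|=v$, $|\chi|=u$, $\rho=0$, and it preserves $g$. Choosing $M_1$ below all other dark masses makes $N_1$ the stable particle.

There is no tree-level neutrino mass at any operator dimension. A tree diagram with $P$-even external lines has no $P$-odd internal line, and among the even fields $\nu_R$ has no Yukawa coupling.

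The neutral dark scalars have mass matrix $\mathcal M^2=m^2\mathbb 1-A$, where $m^2=m_0^2+\lambda_p(v^2+u^2)$. The symmetric matrix $A$ has entries $\mu u$ between consecutive singlets and $\mu v$ between $\eta_x^0$ and $\xi_x$. Equation (11) gives $\|A\|\le\mu(2u+v)<m^2$.

The one-loop diagram contains one $N_k$ propagator and one mixed $\eta$–$\xi$ propagator. With $t$ the squared Euclidean loop momentum, it gives

$$
(M_\nu)_{ij}=-\frac1{16\pi^2}\sum_k y_{ik}M_k\,y'_{kj}\,F_{ij}(M_k),\tag{12}
$$

$$
F_{ij}(M)=\int_0^\infty\frac{t\,dt}{t+M^2}\,\Big[(t+\mathcal M^2)^{-1}\Big]_{\eta_{-\ell_i},\,\xi_{-r_j}} .\tag{13}
$$

Now expand

$$
(t+\mathcal M^2)^{-1}=\sum_{d\ge0}\frac{A^d}{(t+m^2)^{d+1}} .\tag{14}
$$

The $d=0$ term has no $\eta$–$\xi$ entry, so the integrand in (13) is $O(t^{-2})$ and the loop is finite. Every term in (14) has nonnegative entries. The nonzero entries of $A$ connect all the neutral dark scalars, so for each $i,j$ some term is strictly positive. Hence $0<F_{ij}<\infty$.

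Work in the charged-lepton mass basis and take $y=\mathrm{diag}(y_1,y_2,y_3)$ with $y_i\neq0$. Any complex matrix $M_\nu$ is then obtained from

$$
y'_{ij}=-\frac{16\pi^2\,(M_\nu)_{ij}}{y_iM_i\,F_{ij}(M_i)} .\tag{15}
$$

The inequalities used above are strict, so the conclusions persist when all other allowed couplings are switched on with small coefficients. This completes the proof of (a) and (b). Long scalar chains reduce $F_{ij}$ and require larger Yukawa couplings, so small $n$ is the case of practical interest.

**A realistic model**

The smallest allowed order is $n=4$, for which Eq. (7) gives

$$
X=\tfrac73B-L_1-L_2-5L_3,\qquad \nu_R\sim(-9,-9,11).\tag{16}
$$

Here $\sum\ell_i=\sum r_j=-7$ and $\sum\ell_i^3=\sum r_j^3=-127$. Using quartic couplings as links shortens the scalar chain and leaves the fields in Table I.

| Fields | $SU(2)_L\otimes U(1)_Y$ | $U(1)_X$ | $\mathcal Z_{12}$ | $P$ |
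|---|---|---|---|---|
| $L_i$ | $(\mathbf 2,-1/2)$ | $(-1,-1,-5)$ | $\omega^9$ | $+$ |
| $e_{R_i}$ | $(\mathbf 1,-1)$ | $(-1,-1,-5)$ | $\omega^9$ | $+$ |
| $\nu_{R_j}$ | $(\mathbf 1,0)$ | $(-9,-9,11)$ | $\omega^9$ | $+$ |
| $N_k$ | $(\mathbf 1,0)$ | $0$ | $1$ | $-$ |
| $H$ | $(\mathbf 2,1/2)$ | $0$ | $1$ | $+$ |
| $\chi$ | $(\mathbf 1,0)$ | $4$ | $1$ | $+$ |
| $\eta_1,\eta_5$ | $(\mathbf 2,1/2)$ | $1,\ 5$ | $\omega^3$ | $-$ |
| $\xi_9,\xi_{-3},\xi_{-11}$ | $(\mathbf 1,0)$ | $9,\ -3,\ -11$ | $\omega^3$ | $-$ |

*Table I. Colourless fields of the model, with $\omega=e^{2\pi i/12}$. All quarks have $X=7/9$, so baryons transform as $\omega^7$.*

The remnant acts on colour singlets as $\mathcal Z_{12}\cong\mathcal Z_4\times\mathcal Z_3$, and Eq. (2) reads

$$
\Delta(B-L)=0 \bmod 4,\qquad \Delta B=0 \bmod 3 .\tag{17}
$$

Neutrinoless double beta decay, proton decay and neutron–antineutron oscillations are forbidden to all orders. Sphalerons and processes with $\Delta L=4$ [17] remain allowed.

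The Yukawa terms are those of Eq. (9). The charges allow exactly five renormalizable scalar terms that depend on the phases of the fields:

$$
\begin{aligned}
V\supset{}&-\kappa_1\,\xi_9^*(H^\dagger\eta_5)\chi-\mu\,(\eta_5^\dagger\eta_1)\chi-\kappa_2\,\xi_{-3}^*(H^\dagger\eta_1)\chi^*\\
&-\kappa_3\,\xi_{-3}^*\xi_{-11}\chi^2+\kappa_4\,\xi_9\xi_{-3}^3+\text{h.c.}
\end{aligned}\tag{18}
$$

The vacuum argument applies with $\lambda_p$ replaced by $\lambda_p-\sum_{i\le3}|\kappa_i|>0$, provided $\lambda>2|\kappa_4|$. The first four couplings can be made positive by rephasing. They link the scalars in the chain

$$
\xi_9\;-\;\eta_5\;-\;\eta_1\;-\;\xi_{-3}\;-\;\xi_{-11},
$$

so all $F_{ij}$ are again positive and Eq. (15) applies.

The last term in (18) removes any accidental lepton or dark number. To see this, consider a rephasing symmetry for generic couplings. Use hypercharge and $(-1)^F$ to leave $H$ and the $N_k$ fixed, and let $\eta_1$ and $\chi$ rotate by $\alpha$ and $\beta$. The first four terms force $\eta_5,\xi_9,\xi_{-3},\xi_{-11}$ to rotate by $\alpha+\beta$, $\alpha+2\beta$, $\alpha-\beta$, $\alpha-3\beta$. The fifth then gives $\beta=4\alpha$, and the Yukawa couplings fix the lepton phases. The result is a $U(1)_X$ transformation, up to baryon number.

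To estimate the masses, take a common dark mass $m\simeq M_k$ and define

$$
\epsilon_0=\frac{\mu u}{m^2},\qquad \epsilon_{1,2}=\frac{\kappa_{1,2}\,vu}{m^2},\qquad \epsilon_3=\frac{\kappa_3u^2}{m^2}.
$$

A path of $d$ links contributes to (13) the product of its $\epsilon$'s times $\int_0^\infty x\,dx/(1+x)^{d+2}=1/[d(d+1)]$. At leading order,

$$
F\simeq\frac1{12}\begin{pmatrix}2\epsilon_0\epsilon_1&2\epsilon_0\epsilon_1&2\epsilon_2\epsilon_3\\ 2\epsilon_0\epsilon_1&2\epsilon_0\epsilon_1&2\epsilon_2\epsilon_3\\ 6\epsilon_1&6\epsilon_1&\epsilon_0\epsilon_2\epsilon_3\end{pmatrix}.\tag{19}
$$

These factors multiply the entries of $yy'$ one by one, so $M_\nu$ generically has rank three. Take $m=1$ TeV, $\epsilon_0=\epsilon_3=0.1$ and $\epsilon_1=\epsilon_2=10^{-5}$. Entries of $0.05$ eV then require products $yy'$ between $2\times10^{-6}$ and $10^{-3}$. For $y\sim y'$ this means Yukawa couplings between $10^{-3}$ and $3\times10^{-2}$. At fixed $\epsilon$'s the estimate is independent of $u$.

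If $U(1)_X$ is gauged, the Goldstone boson is absorbed and the remnant is a discrete gauge symmetry. The $Z'$ couples universally to quarks and diagonally to the charged-lepton mass eigenstates. The dark matter $N_1$ has no tree-level coupling to $Z$ or $Z'$. It annihilates into leptons through $\eta$ exchange, as in the scotogenic model [18], and Eq. (15) leaves the relevant coupling $y_1$ free. We have not computed the relic density or the contribution of $\nu_R$ to $N_{\rm eff}$, which will constrain the couplings and $u$.

In summary, a remnant of an SM symmetry can protect radiative Dirac neutrinos and dark matter without a new unit of charge exactly when its order on leptons is even and at least four. With three right-handed neutrinos, $B-L$ never achieves this, while lepton-flavoured symmetries realize every case, with all three neutrinos massive at one loop. When the order is not divisible by three, the charges (7) also make the proton exactly stable. An observation of either proton decay or neutrinoless double beta decay would exclude all of these proton-stable models.
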